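\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{The mean delay of light in a Michelson interferometer\\
in the field of an exact plane gravitational wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sign of the mean delay of light between freely falling mirrors in a plane gravitational wave, without expanding in the amplitude. If the length of an arm varies periodically, the round-trip time averaged over the moment of departure is at most twice the mean length. This extends a result known in the quadratic approximation, for a monochromatic wave and one orientation of the arm, to every amplitude, waveform, polarization, and orientation. For mirrors at rest before the wave arrives we assume no periodicity. We show from the Einstein equations that the arm length reached in a given round-trip time is at least its flat value, both in the cubic mean over all directions and in the quadratic mean over the transverse directions. Equality holds only in the absence of the wave, and neither exponent can be lowered. All results hold up to the first caustic of the mirror world lines.
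\end{abstract}

\section{Introduction}

This work concerns the time that light needs for a round trip along an arm of a Michelson interferometer in a strong plane gravitational wave. In the linear approximation the delay averages to zero, so its mean value is a nonlinear effect. We ask whether this effect has a definite sign.

Exact plane waves were studied by Bondi, Pirani, and Robinson~\cite{BPR}, and their focusing of test particles by Bondi and Pirani~\cite{BP}. The linear response of a light signal goes back to~\cite{EW}, and was derived from the null geodesics in~\cite{Finn,Rakh}. Pop\l awski~\cite{Pop}, using a model due to Ba\.za\'nski, calculated the delay in the quadratic approximation for a monochromatic wave and an arm perpendicular to it. For each of the two linear polarizations he found that the delay, averaged over the moment of departure, is negative at all wavelengths.

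The most complete treatment known to us is that of Harte~\cite{Harte}; see also~\cite{Harte2}. It gives an exact implicit equation for the time of flight, for any waveform and geometry, and solves it through second order. It also shows that the second-order terms grow secularly, so that a truncated series need not be reliable even for a weak wave. The delay at second order of cosmological perturbation theory was obtained recently in~\cite{DPW}. To our knowledge, the sign of the mean delay has not been determined beyond perturbation theory. Energy conditions are known to constrain the Shapiro delay~\cite{VBL,GW}, the areas of light cones~\cite{CCM}, and the size of causal diamonds in static spacetimes~\cite{BGS}. Our results are comparison theorems of the latter kind, but they involve the motion of the mirrors as well as that of the light.

We prove three inequalities. Let $T$ be the round-trip time ($c=1$). If the instantaneous length $\Lambda$ of an arm is periodic, the average used in~\cite{Pop} satisfies
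\begin{equation}
\langle T\rangle\le 2\langle\Lambda\rangle
\label{I}
\end{equation}
for every orientation of the arm. If the mirrors are instead at rest before an arbitrary wave arrives, let $L$ be the initial length of the arm, in a given direction, for which the round trip lasts exactly $T$. Then at every moment of departure
\begin{equation}
\langle L^{3}\rangle_{\rm sky}\ge (T/2)^{3},\qquad
\langle L^{2}\rangle_{\perp}\ge (T/2)^{2},
\label{II}
\end{equation}
where the averages are over all directions and over the directions perpendicular to the wave.

Section~2 collects the known facts that we need. In section~3 we derive~(\ref{I}). The two inequalities~(\ref{II}) are derived, in a stronger form, in sections~4 and~5. Section~6 gives their consequences and shows that the exponents are optimal, and section~7 is a summary.

\section{Motion of light in the field of an exact plane wave}

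A plane wave moving along the $x$ axis has the interval
\begin{equation}
ds^{2}=du\,dv-d\y^{\top}\gamma(u)\,d\y,\qquad u=t-x,\quad v=t+x,
\end{equation}
where $\y=(x^{2},x^{3})$ and $\gamma$ is a symmetric $2\times2$ matrix of class $C^{2}$. Lines of constant $x$ and $\y$ are geodesics with proper time $t$, and we take them as the world lines of the mirrors. We assume throughout that $\gamma$ is positive definite until the measurement ends, that is, that these lines have not yet formed a caustic.

Let $\kappa=\gamma^{-1}\dot\gamma$ and $\rho=\sqrt{\det\gamma}$, with a dot for $d/du$. The only component of the Ricci tensor that can be nonzero is $R_{uu}=-\frac12\tr\dot\kappa-\frac14\tr\kappa^{2}$. In vacuum $R_{uu}=0$. We will need only the null energy condition $R_{uu}\ge0$.

Define
\begin{equation}
G(u,u')=\int_{u}^{u'}\gamma^{-1}(u'')\,du''.
\end{equation}
A null curve along which $u$ increases obeys $\dot v=\dot\y^{\top}\gamma\dot\y$. By the Cauchy--Schwarz inequality its end points satisfy
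\begin{equation}
v'-v\ge(\y'-\y)^{\top}G(u,u')^{-1}(\y'-\y).
\label{null}
\end{equation}
Equality holds if and only if $\gamma\dot\y$ is constant, which is the condition for a null geodesic~\cite{Pop,Harte}.

We also need the Raychaudhuri equation. Let $K=\frac12\kappa-\gamma^{-1}B$, where either $B=0$ or $B=G(u,u_{2})^{-1}$ with $u_{2}>u$ fixed. In both cases $\dot B=B\gamma^{-1}B$, and direct differentiation gives $\tr\dot K+\tr K^{2}=-R_{uu}$. Moreover $\tr K=2\dot f/f$, where $f=\sqrt\rho$ in the first case and $f=\sqrt{\rho\det G(u,u_{2})}$ in the second. Therefore
\begin{equation}
-\frac{\ddot f}{f}=\frac12R_{uu}+\frac12\Bigl(\tr K^{2}-\frac12(\tr K)^{2}\Bigr)\ge0,
\label{ray}
\end{equation}
since $K$ is similar to a symmetric matrix. Both functions $f$ are thus concave. We denote the right-hand side of~(\ref{ray}) for $B=0$ by $\mathcal E$. For a weak vacuum wave $\mathcal E\approx\frac14(\dot h_{+}^{2}+\dot h_{\times}^{2})$ is proportional to the energy flux.

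\section{Light beam delay averaged over the moment of departure}

We place the beam splitter at the origin and a mirror at $(x,\y)$, and put $l^{2}=x^{2}+|\y|^{2}$. A beam departs at the phase $u_{0}$, is reflected at $u_{1}$, and returns at $u_{2}$. The round-trip time is $T=u_{2}-u_{0}$ and the delay is $\triangle s=T-2l$. An arm with $\y=0$ has no delay and can serve as the reference arm. For $\y\neq0$, equality in~(\ref{null}) gives
\begin{equation}
u_{1}-u_{0}+2x=\y^{\top}G(u_{0},u_{1})^{-1}\y,\qquad
u_{2}-u_{1}-2x=\y^{\top}G(u_{1},u_{2})^{-1}\y.
\label{trip}
\end{equation}
In each equation, the left side minus the right side increases strictly from $-\infty$ with the later phase, and decreases strictly with the earlier phase. Together with~(\ref{null}) this gives Fermat's principle: a null curve that visits the mirror returns no earlier than the beam, and it returns later unless both its legs are geodesics.

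The instantaneous length of the arm is
\begin{equation}
\Lambda(u)=\sqrt{x^{2}+\y^{\top}\gamma(u)\y}>|x|.
\end{equation}
Suppose that $\Lambda$ coincides, for $0\le u\le\lambda+2\max\Lambda$, with a function of period $\lambda$. The other components of $\gamma$ need not be periodic. Brackets will denote the average over $0\le u_{0}\le\lambda$.

We compare the beam with a null curve that runs along the coordinate segment to the mirror and back. Its position is $\sigma(x,\y)$ for $0\le\sigma\le1$ and $(2-\sigma)(x,\y)$ for $1\le\sigma\le2$. Since $dt=\Lambda\,d\sigma$, its phase $u(\sigma,u_{0})$ obeys
\begin{equation}
\frac{\partial u}{\partial\sigma}=V,\qquad
V=\begin{cases}\Lambda(u)-x,&\sigma<1,\\ \Lambda(u)+x,&\sigma>1.\end{cases}
\label{flow}
\end{equation}
Its round-trip time $T_{*}=\int_{0}^{2}V\,d\sigma$ is periodic in $u_{0}$, and $T\le T_{*}\le2\max\Lambda$.

Let $J=\partial u/\partial u_{0}>0$. Changing the variable of integration from $u_{0}$ to $u$, we find
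\begin{equation}
\langle J\rangle=1,\qquad \langle VJ\rangle=\langle\Lambda\rangle\mp x,
\end{equation}
with the upper sign on the first leg. By~(\ref{flow}), the ratio $V/J$ is independent of $\sigma$ on each leg. On the first leg its average is therefore $\langle\Lambda\rangle-x$. At the mirror $V$ jumps by $2x$, so on the second leg
\begin{equation}
\langle V/J\rangle=\langle\Lambda\rangle-x+2x\,\langle 1/J\rangle_{\sigma=1}.
\end{equation}
Since $\langle1/J\rangle\ge1/\langle J\rangle=1$, this is at most $\langle\Lambda\rangle+x$ when $x\le0$. The inequality $2V\le VJ+V/J$ then gives $\langle V\rangle\le\langle\Lambda\rangle\mp x$ on the two legs, and hence $\langle T_{*}\rangle\le2\langle\Lambda\rangle$.

For $x>0$ we make the substitution $u\to-u$, $\sigma\to2-\sigma$, which reverses the sign of $x$ in~(\ref{flow}). We obtain the same bound for the average of $T_{*}$ over the moment of return $u_{0}+T_{*}$. This average is $\langle T_{*}(1+dT_{*}/du_{0})\rangle=\langle T_{*}\rangle$. Consequently, for every orientation,
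\begin{equation}
\langle\triangle s\rangle\le2\bigl(\langle\Lambda\rangle-l\bigr).
\label{phase}
\end{equation}
Equality requires the legs of the comparison curve to be geodesics, so that $\gamma\y/(\Lambda\mp x)$ is constant. Contraction with $\y$ shows that $\Lambda\pm x$ is then constant. Thus (\ref{phase}) is strict unless $\gamma\y$ is constant. The bound is attained in the limit $l/\lambda\to0$, in which $T/2\Lambda(u_{0})\to1$.

If the strain along the arm has zero mean, then $\langle\Lambda\rangle^{2}\le\langle\Lambda^{2}\rangle=l^{2}$. The mean delay is then negative unless $\gamma\y$ is constant. The waves of~\cite{Pop} are of this type. There the arm lies along $x^{2}$, and $(\gamma_{22},\gamma_{23})$ equals $(1-A\cos\frac{2\pi u}{\lambda},0)$ or $(1,-A\cos\frac{2\pi u}{\lambda})$. The equation $R_{uu}=0$ is an ordinary differential equation for the remaining component $\gamma_{33}$. For every $A\neq0$ for which its solution has no caustic during the measurement, (\ref{phase}) and the binomial series give
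\begin{equation}
\langle\triangle s\rangle_{+}<2l\Bigl(\Bigl\langle\sqrt{1-A\cos\tfrac{2\pi u_{0}}{\lambda}}\Bigr\rangle-1\Bigr)<-\frac{A^{2}l}{8},
\qquad \langle\triangle s\rangle_{\times}<0.
\end{equation}
The value $-A^{2}l/8$ is the long-wavelength limit of the quadratic formula of~\cite{Pop}.

\section{Light beam delay averaged over all directions of the arm}

The whole matrix $\gamma$ cannot oscillate periodically, because $\sqrt\rho$ is concave. We therefore turn to an arbitrary waveform, and assume that the mirrors are at rest before the wave arrives: $\gamma=1$ for sufficiently negative $u$. Concavity then gives $\dot\rho\le0$ and $\rho\le1$.

We fix $u_{0}$ and $T$, and denote by $\mathcal R$ the set of mirror positions $(x,\y)$ from which the beam has returned by the time $u_{0}+T$. We also define
\begin{equation}
\rho_{0}=\rho(u_{0})\le1,\qquad g=\frac{\rho_{0}}{T}\sqrt{\det G(u_{0},u_{0}+T)}.
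\end{equation}
In the derivations we set $u_{0}=0$ and $T=1$, and rescale $\y$ by $\sqrt{\rho_{0}}$ so that $\rho(0)=1$. Areas and volumes must then be divided by $\rho_{0}$ at the end. With $G=G(0,1)$ we put
\begin{equation}
W(u)=G^{-1/2}G(0,u)G^{-1/2},\qquad p=\sqrt{\det W},\qquad q=\sqrt{\det(1-W)},
\end{equation}
and $\z=G^{-1/2}\y$, so that $d^{2}\y=g\,d^{2}\z$. The matrix $W$ increases strictly from $0$ to $1$.

The field equations will enter only through the relations
\begin{equation}
g^{2}\det\dot W\ge1,\qquad gp\ge u,\qquad q\ge1-u,\qquad p+q\le1.
\label{key}
\end{equation}
The first is the statement $\rho\le1$. The second and the fourth follow from Minkowski's inequality $\sqrt{\det(M+N)}\ge\sqrt{\det M}+\sqrt{\det N}$ for positive $2\times2$ matrices, whose integral form gives $gp\ge\int_{0}^{u}du'/\rho$. For the third, the function $g\sqrt\rho\,q$ is concave by~(\ref{ray}), and equals $g$ at $u=0$ and $0$ at $u=1$. Hence $\sqrt\rho\,q\ge1-u$.

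Equation~(\ref{ray}) also gives $d^{2}\ln\rho/du^{2}\le-2\mathcal E$. Using $1/\rho\ge1-\ln\rho$ we obtain
\begin{equation}
g\ge\int_{0}^{1}\frac{du}{\rho}\ge1+\int_{0}^{1}(1-u)^{2}\,\mathcal E\,du.
\label{energy}
\end{equation}
If $g=\rho_{0}=1$, then $\rho=1$ for all $u\le1$. In that case $\tr\kappa=\mathcal E=0$, so $\kappa=0$ and the wave has not yet arrived.

By~(\ref{trip}) and the monotonicity noted there, a point with $\y\neq0$ belongs to $\mathcal R$ if and only if, for some $0<u<1$,
\begin{equation}
\z^{\top}W^{-1}\z\le u+2x,\qquad \z^{\top}(1-W)^{-1}\z\le1-u-2x.
\label{region}
\end{equation}
Both inequalities become strict if $(x,\z)$ is multiplied by a positive number smaller than one. Thus $\mathcal R$ is star-shaped, and its radius in a given direction is the length $L$ defined in section~1.

Let $\z=r\e$ with $\e=(\cos\varphi,\sin\varphi)$, and let $S=W^{-1}+(1-W)^{-1}=(W-W^{2})^{-1}$. Equality in~(\ref{region}) holds for
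\begin{equation}
r^{2}=\frac{1}{\e^{\top}S\e},\qquad v=u+2x=\frac{\e^{\top}W^{-1}\e}{\e^{\top}S\e}.
\label{boundary}
\end{equation}
As $u$ goes from $0$ to $1$, $v$ decreases from $1$ to $0$, and $x$ decreases strictly from $\frac12$ to $-\frac12$. At fixed $x$ and $\e$, the first bound on $r$ in~(\ref{region}) increases with $u$ and the second decreases. Therefore (\ref{boundary}) describes the boundary of $\mathcal R$, and each boundary point has a unique $u$. The volume of $\mathcal R$ is
\begin{equation}
\mathcal V=\frac g4\oint d\varphi\int r^{2}(du-dv)
=\frac g4\oint d\varphi\int\bigl[r^{2}\,du+v\,d(r^{2})\bigr],
\label{vol}
\end{equation}
where we used $r=0$ at both ends.

The angular integrals are evaluated by the substitution $\e\to S^{1/2}\e/|S^{1/2}\e|$. We have $\det S=(pq)^{-2}$, so that $\oint r^{2}d\varphi=2\pi pq$, and for symmetric matrices $M$ and $N$
\begin{equation}
\oint\frac{(\e^{\top}M\e)(\e^{\top}N\e)}{(\e^{\top}S\e)^{3}}\,d\varphi
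=\frac{\pi pq}{4}\bigl[\tr(S^{-1}M)\tr(S^{-1}N)+2\tr(S^{-1}MS^{-1}N)\bigr].
\end{equation}
The second term of~(\ref{vol}) corresponds to $M=W^{-1}$ and $N=-\dot S$. Since $S^{-1}M=1-W$ and $\tr W=1+p^{2}-q^{2}$, the traces are
\begin{align}
&\tr(S^{-1}M)=1-p^{2}+q^{2},\qquad \tr(S^{-1}N)=\frac{2}{pq}\frac{d(pq)}{du},\nonumber\\
&\tr(S^{-1}MS^{-1}N)=\tr\Bigl(W^{-1}\frac{d(W-W^{2})}{du}\Bigr)=\frac{2\dot p}{p}-2\frac{d(p^{2}-q^{2})}{du}.
\end{align}
This term is therefore equal to
\begin{align}
&\frac{\pi g}{8}\int\bigl[(1-p^{2}+q^{2})\,d(pq)+2q\,dp-2pq\,d(p^{2}-q^{2})\bigr]\nonumber\\
&\qquad=\frac{\pi g}{4}\int\bigl[q(1-p^{2})\,dp+pq^{2}\,dq\bigr],
\end{align}
where we integrated by parts, with $pq=0$ at both ends. One more integration by parts gives the exact volume,
\begin{equation}
\mathcal V=\frac{\pi g}{2}\int_{0}^{1}pq\,du+\frac{\pi g}{4}\int_{0}^{1}\Bigl[q(1-p^{2})-\frac{q^{3}}{3}\Bigr]dp.
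\label{exact}
\end{equation}

By~(\ref{key}) we have $gpq\ge u(1-u)$, so the first term is at least $\pi/12$. The integrand of the second term increases with $q$ for $0\le q\le1-p$, and (\ref{key}) gives $q\ge\max(1-gp,0)$. With $\xi=gp$, this term is at least
\begin{equation}
\frac\pi4\int_{0}^{1}\Bigl[(1-\xi)\Bigl(1-\frac{\xi^{2}}{g^{2}}\Bigr)-\frac{(1-\xi)^{3}}{3}\Bigr]d\xi=\frac{\pi}{48}\Bigl(5-\frac1{g^{2}}\Bigr).
\end{equation}
In the original coordinates the volume is $\frac{4\pi}{3}\langle L^{3}\rangle_{\rm sky}$. We arrive at
\begin{equation}
\langle L^{3}\rangle_{\rm sky}\ge\frac{1}{\rho_{0}}\Bigl(\frac T2\Bigr)^{3}\Bigl[1+\frac18\Bigl(1-\frac1{g^{2}}\Bigr)\Bigr]\ge\Bigl(\frac T2\Bigr)^{3}.
\label{sky}
\end{equation}
The factor $1/\rho_{0}$ describes the focusing of the mirrors before the beam departs. By~(\ref{energy}), the factor in square brackets is bounded from below in terms of the energy flux during the trip. The flat value is attained only if the wave has not arrived by the time $u_{0}+T$.

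\section{Light beam delay averaged over the transverse directions}

We now consider arms perpendicular to the wave, as in~\cite{Pop}. The boundary of the section $x=0$ of $\mathcal R$ is given by
\begin{equation}
\z^{\top}W^{-1}\z=u,\qquad \z^{\top}(1-W)^{-1}\z=1-u.
\label{section}
\end{equation}

These equations first yield bounds for a single arm. Their sum is $\z^{\top}S\z=1$, and $S\ge4$, so $|\z|\le\frac12$. For $2\times2$ matrices $p^{2}W^{-1}+q^{2}(1-W)^{-1}=1$. From~(\ref{key}) and H\"older's inequality we obtain
\begin{equation}
|\z|^{2}=up^{2}+(1-u)q^{2}\ge\frac{u^{3}}{g^{2}}+(1-u)^{3}\ge\frac{1}{(1+g)^{2}}.
\end{equation}
In the original coordinates this means
\begin{equation}
2\,l_{\rm eff}\le T\le(1+g)\,l_{\rm eff},\qquad l_{\rm eff}^{2}=T\,\y^{\top}G(u_{0},u_{0}+T)^{-1}\y.
\label{single}
\end{equation}
For the area $\mathcal A$ of the section these bounds give only $\mathcal A\ge\pi g/(1+g)^{2}$, which falls short of the flat value $\pi/4$ when $g>1$. We need a finer argument.

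Let $w_{1}\ge w_{2}$ be the eigenvalues of $W$. Both increase strictly with $u$. In the eigenbasis of $W$, the solutions of~(\ref{section}) are
\begin{equation}
\z=(\pm m_{1}\cos\psi,\ \pm m_{2}\sin\psi),\qquad w_{1}\cos^{2}\psi+w_{2}\sin^{2}\psi=1-u,
\label{arcs}
\end{equation}
where $m_{i}=\sqrt{w_{i}(1-w_{i})}$ and $0\le\psi\le\frac\pi2$. They exist for $u_{-}\le u\le u_{+}$, where $w_{1}(u_{-})=1-u_{-}$ and $w_{2}(u_{+})=1-u_{+}$.

Two cases are immediate. If $u_{+}\le\frac12$, then every boundary point has $\z^{\top}(1-W(\frac12))^{-1}\z\ge1-u\ge\frac12$. The section then contains an ellipse of area $\frac{\pi}{2}gq(\frac12)\ge\frac\pi4g$. If $u_{-}\ge\frac12$ and $u_{+}>\frac12$, the section likewise contains, with room to spare, the ellipse $\z^{\top}W(\frac12)^{-1}\z\le\frac12$. Hence $\mathcal A>\frac\pi2gp(\frac12)\ge\frac\pi4$.

It remains to treat $u_{-}<\frac12<u_{+}$. Here $w_{1}>\frac12>w_{2}$ on $[u_{-},u_{+}]$, so the eigenvalues and eigenvectors are differentiable. We introduce
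\begin{equation}
a=2w_{1}-1,\qquad b=1-2w_{2},\qquad \tau=2u-1.
\end{equation}
Then $0<a,b<1$, the function $a$ increases, $b$ decreases, and
\begin{equation}
\sin^{2}\psi=\frac{a+\tau}{a+b},\qquad \cos^{2}\psi=\frac{b-\tau}{a+b}.
\label{psi}
\end{equation}
Differentiating $\ln\tan\psi$ shows that $\psi$ increases from $0$ to $\frac\pi2$, with
\begin{equation}
\frac{d\psi}{d\tau}\ge\frac{1}{2(a+b)\sin\psi\cos\psi}.
\label{dpsi}
\end{equation}

The four arcs~(\ref{arcs}), run alternately in the directions of increasing and decreasing $u$, cover the boundary once. If the eigenbasis turns through an angle $d\vartheta$, it contributes $|\z|^{2}d\vartheta$ to $\z\wedge d\z$. This term occurs twice with each sign and cancels. Green's formula therefore gives
\begin{equation}
\mathcal A=2g\int\bigl[m_{1}m_{2}\,d\psi+\sin\psi\cos\psi\,(m_{1}dm_{2}-m_{2}dm_{1})\bigr].
\label{area}
\end{equation}
The derivatives $\dot w_{i}$ are the diagonal elements of $\dot W$ in the eigenbasis. Hence $\dot w_{1}\dot w_{2}\ge\det\dot W\ge g^{-2}$, and
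\begin{equation}
m_{1}\dot m_{2}-m_{2}\dot m_{1}=\frac12\Bigl(b\dot w_{2}\frac{m_{1}}{m_{2}}+a\dot w_{1}\frac{m_{2}}{m_{1}}\Bigr)\ge\frac{\sqrt{ab}}{g}.
\end{equation}
Furthermore, by~(\ref{key}), $4gm_{1}m_{2}=4gpq\ge4uq=1-\tau^{2}+(1+\tau)Q$, where
\begin{equation}
Q=2q-1+\tau=\sqrt{(1-a)(1+b)}-1+\tau\ge0.
\end{equation}
Equation~(\ref{area}) now yields
\begin{equation}
2\mathcal A-\frac\pi2\ge\int\bigl[(1+\tau)Q-\tau^{2}\bigr]d\psi+2\int\sqrt{ab}\,\sin\psi\cos\psi\,d\tau.
\label{excess}
\end{equation}
We will show that the range $\tau<0$ gives a positive contribution and the range $\tau>0$ a nonnegative one.

For $\tau<0$ we drop $Q$ and integrate by parts: $\int\tau^{2}d\psi=2\int|\tau|\psi\,d\tau\le2\int|\tau|\tan\psi\,d\tau$. It suffices to show that $\sqrt{ab}\cos^{2}\psi>|\tau|$, that is,
\begin{equation}
(b+|\tau|)\sqrt{ab}-|\tau|(a+b)>0.
\label{neg}
\end{equation}
Here $|\tau|\le a$ by~(\ref{psi}), and $b>a$ because $Q\ge0$ implies $(1-a)(1+b)>1$. The left side of~(\ref{neg}) is linear in $|\tau|$, and it is positive at $|\tau|=0$ and at $|\tau|=a$. This proves~(\ref{neg}).

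For $\tau>0$ we use $\int\tau^{2}d\psi=2\int\tau(\frac\pi2-\psi)\,d\tau\le2\int\tau\cot\psi\,d\tau$, and apply~(\ref{dpsi}) to the term containing $Q$. The resulting integrand, multiplied by $2(a+b)\sin\psi\cos\psi$, is
\begin{align}
F&=(1+\tau)Q+4(b-\tau)\bigl(\sqrt{ab}\sin^{2}\psi-\tau\bigr)\nonumber\\
&=(1+\tau)Q-4(1-k)\tau\delta+\frac{4k^{3}}{1+k^{2}}\,\delta^{2},
\end{align}
where $\delta=b-\tau\ge0$ and $k=\sqrt{a/b}$. Clearly $F\ge0$ for $k\ge1$. For $k<1$, the function $\sqrt{(1-k^{2}b)(1+b)}$ is concave in $b$ on $[0,1]$ and lies above its chord. This gives
\begin{equation}
Q\ge\mu\tau+(\mu-1)\delta,\qquad \mu=\sqrt{2(1-k^{2})}.
\end{equation}

Suppose first that $\frac12<k^{2}<1$, so that $\mu<1$. We have $(1+\tau)Q\ge\mu\tau Q$, as well as $4(1-k)=2\mu^{2}/(1+k)\le\frac43\mu^{2}$ and $4k^{3}/(1+k^{2})>\frac49$. Therefore
\begin{equation}
F\ge\mu^{2}\tau^{2}-\mu\Bigl(1+\frac\mu3\Bigr)\tau\delta+\frac49\delta^{2}\ge\Bigl(\mu\tau-\frac23\delta\Bigr)^{2}\ge0.
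\end{equation}
Suppose next that $k^{2}\le\frac12$, so that $\mu\ge1$. Since $1+\tau\ge2\tau+\delta$, we have
\begin{equation}
F\ge2\mu\tau^{2}-(6-3\mu-4k)\,\tau\delta+\Bigl(\mu-1+\frac{4k^{3}}{1+k^{2}}\Bigr)\delta^{2}.
\end{equation}
The function $3\mu+4k$ is concave in $k$, and its smaller end value is $3\sqrt2$. Thus $6-3\mu-4k<1.76$. Concavity in $k^{2}$ gives $\mu\ge\sqrt2-k^{2}$, so the coefficient of $\delta^{2}$ is at least $\sqrt2-1-k^{2}+\frac83k^{3}\ge\sqrt2-1-\frac1{48}>0.39$. Hence
\begin{equation}
F\ge2\tau^{2}-1.76\,\tau\delta+0.39\,\delta^{2}\ge0,
\end{equation}
because $1.76^{2}<8\cdot0.39$. The right-hand side of~(\ref{excess}) is therefore positive.

In all three cases $\mathcal A\ge\pi/4$, and equality requires $g=1$. In the original coordinates the area is $\pi\langle L^{2}\rangle_{\perp}$, and we arrive at
\begin{equation}
\langle L^{2}\rangle_{\perp}\ge\frac1{\rho_{0}}\Bigl(\frac T2\Bigr)^{2}\ge\Bigl(\frac T2\Bigr)^{2}.
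\label{perp}
\end{equation}
Again, the flat value is attained only if the wave has not arrived by the time $u_{0}+T$.

\section{Consequences and optimality of the averages}

Let a flash illuminate a cloud of mirrors that was initially uniform and at rest. By~(\ref{sky}), the number of echoes received up to any time is at least what it would be in flat spacetime. Equivalently, in the continuum limit, the $N$th echo arrives no later than in flat spacetime, for every $N$. By~(\ref{perp}), the same holds for a plane sheet of mirrors through the source and perpendicular to the wave.

We may also take $T=2l$ in~(\ref{perp}). If the wave has arrived by the time $u_{0}+2l$, then $L>l$ in some transverse direction. Thus, for every arm length and every such moment of departure, some transverse arm has a strictly negative delay. There is no conflict with the positivity of the Shapiro delay, since the mirrors themselves are focused by the wave.

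To see that the exponents cannot be lowered, consider $\gamma=\rho\,\mathrm{diag}(e^{2\beta},e^{-2\beta})$. The vacuum equation is $\ddot f=-\dot\beta^{2}f$ with $f=\sqrt\rho$. Let $\beta=0$ for $u\le-1$ and $\beta=-\epsilon\ln|u|$ for $-1<u<0$; the corner can be smoothed with an arbitrarily small effect. At $u_{0}=-e^{-1/\epsilon}$ we have $\beta=1$ and
\begin{equation}
1-f(u_{0})\le\int_{-1}^{u_{0}}|u|\,\dot\beta^{2}\,du=\epsilon.
\end{equation}
Let $T\to0$ and then $\epsilon\to0$. The set $\mathcal R$, measured in units of $T/2$, tends to the ellipsoid with semiaxes $1$, $e^{-1}$, $e$. Both inequalities~(\ref{II}) become equalities, although $L$ depends on the direction. Power means of a nonconstant function increase strictly with the exponent, so each inequality fails for every smaller exponent.

The exponent $-1$ shows in particular that the delay at a fixed arm length, averaged over directions, can be positive. This is the reason for comparing arms at a fixed round-trip time in sections~4 and~5.

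\section{Summary}

We obtained three inequalities for the round trip of light in an exact plane gravitational wave. Inequality~(\ref{phase}) shows that the negative mean delay found in~\cite{Pop} at second order persists for all amplitudes, waveforms, polarizations, and orientations, provided that the strain along the arm is periodic with zero mean. It does not depend on the field equations. Inequalities~(\ref{sky}) and~(\ref{perp}) apply to mirrors initially at rest, hold at every moment of departure, and follow from the null energy condition. We also found the exact volume~(\ref{exact}) and the bounds~(\ref{single}) for a single arm.

We assumed geometrical optics and freely falling test mirrors, and we make no statement beyond the first caustic. For astrophysical waves the effects are of second order in the strain, and are far too small for present interferometers to measure.

\end{document}
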